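\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\nm}[1]{\lVert #1\rVert^2}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title[Vanishing cycles and the Torelli principle]
{Hypersurfaces with Symmetries, Shortest Vanishing Cycles
and the Torelli Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the punctual Torelli principle for the Fermat hypersurfaces of
all degrees $d\ge3$ and dimensions $n\ge2$, the cubic surface being the
only exception: up to sign, every automorphism of the polarized integral
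Hodge structure comes from the hypersurface. The main step is to identify
the shortest vectors for the Hodge norm with Pham's vanishing cycles.
We also prove the principle for the Klein hypersurfaces with $n\ge3$ and
$n+2$ a prime not dividing $d$. This includes all those of Wagstaff type,
as expected by Gonz\'alez-Aguilera, Liendo, Montero and Villaflor Loyola.
Finally, we deduce the strong Torelli principle near these hypersurfaces.
\end{abstract}

\maketitle

\section*{Introduction}

The strong Torelli principle predicts that an isomorphism between the
polarized Hodge structures of two smooth hypersurfaces is induced, up to
sign, by an isomorphism of the hypersurfaces. It is known for plane
curves, quartic surfaces \cite{PS}, cubic threefolds \cite{CG,Be} and
cubic fourfolds \cite{V1}. For other degrees and dimensions the main
results are the generic Torelli theorems, see \cite{Do,V2}. These give no
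information on special hypersurfaces, such as those with many symmetries.

For a single hypersurface $X$ the prediction is that its Hodge structure
has no automorphisms besides $\pm1$ and those of $X$. This is called the
punctual Torelli principle in \cite{GLMV}, where it is asked whether it
holds for hypersurfaces with large automorphism group. That paper is the
closest earlier work. It considers the Klein hypersurfaces of Wagstaff
type, for which $((d-1)^{n+2}+1)/d$ is a prime. The principle is proved
for these if $n\ge3$ and $d\mid n+3$, or if $d=3$ and $n\ge5$, and it is
expected in the remaining cases. The same question for certain surfaces of
general type is studied in \cite{DLM}, and Hodge cycles on Klein
hypersurfaces are the subject of \cite{PV}.

The basic example with a large automorphism group is the Fermat
hypersurface. Its integral Hodge structure is known explicitly from the
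work of Pham and Looijenga \cite{Ph,Lo}. As far as we know, the
automorphism group of this Hodge structure has not been determined for
general $n$ and $d$. We show that it is
$\{\pm1\}\times((\Z/d)^{n+1}\rtimes S_{n+2})$ for all $n\ge2$ and $d\ge3$
with $(n,d)\neq(2,3)$. For Klein hypersurfaces we prove the principle
whenever $n\ge3$ and $n+2$ is a prime not dividing $d$. This settles the
Wagstaff case, and it covers infinitely many degrees in each of
infinitely many dimensions. The general strong Torelli principle is not
proved here.

An automorphism of a Hodge structure preserves the Hodge norm, and hence
permutes the shortest lattice vectors. For the Fermat hypersurface the
lattice embeds into a tensor power of a lattice $R$ of rank $d-1$, as a
lattice of vectors invariant under the diagonal symmetry. The norm on $R$
turns out to be the Dirichlet energy of a complete graph with positive
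weights. This lets us bound the norm of a tensor by cutting it into
slices, and we find that the shortest vectors are Pham's vanishing cycles.
The diagonal group can then be recovered from their mutual position.

Lattices such as $R$ are said to be of Voronoi's first kind \cite{CS},
and their shortest vectors are given by minimal cuts \cite{MG}. The study
of shortest vectors in tensor products goes back to Kitaoka
\cite[Ch.~7]{Ki}. The difficulty here is that the invariant vectors are
far from being decomposable tensors.

For Klein hypersurfaces we separate eigenspaces by the Galois conjugates
of the Hodge decomposition. This rests on $L(1,\chi)\ne0$, as does the
treatment of Fermat curves in \cite{KR}. We then use a theorem of Feit and
Thompson, and the fact that the diagonal symmetries act freely on the
complement of the hypersurface.

The first section recalls the Hodge structures in question. The second
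introduces the tensor lattices and the third finds their shortest
invariant vectors. The fourth section contains the Torelli theorem and its
proof, case by case. In the last section we draw consequences for nearby
hypersurfaces and say what is left open.

\section{Polarized Hodge structures with symmetries}

Throughout, $X\subset\PP^{n+1}$ is a smooth complex hypersurface of degree
$d\ge3$ and dimension $n\ge2$. We set
\[
N=n+2,\qquad k=d-1,\qquad \zeta=e^{2\pi i/d},
\]
and write $\{x\}$ for the fractional part of a real number $x$.

\subsection{The Torelli principles}
Let $H=H(X)$ be the lattice of primitive classes in $H^n(X,\Z)$, with the
cup product $Q$ and the Hodge decomposition of $H_\C$. Let $\Aut H$ be the
group of automorphisms preserving these data, and $\Lin(X)$ the group of
projective automorphisms of $X$.

\begin{df}
The \emph{punctual Torelli principle} holds for $X$ if
$\{\pm1\}\times\Lin(X)\to\Aut H(X)$ is bijective. The \emph{strong Torelli
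principle} holds for a pair $X,X'$ if every isomorphism $H(X)\to H(X')$ is
$\pm$ the one induced by a unique projective isomorphism.
\end{df}

\subsection{The Hodge norm}
For $v\in H$ with Hodge components $v^{a,b}$ set
$\nm v=\sum_{a,b}|Q(v^{a,b},\overline{v^{a,b}})|$. By the Hodge--Riemann
relations this is a positive definite quadratic form. It is preserved by
$\Aut H$, which is therefore finite.

\subsection{The Fermat Hodge structure}
Let $X$ be given by $x_1^d+\dots+x_N^d=0$. Then $\Lin(X)=G\rtimes S_N$
with $G=\mu_d^N/\mu_d$, see \cite{Sh}. The group $G$ has generators
$t_1,\dots,t_N$ of order $d$ with $t_1\cdots t_N=1$. Its characters are
the $\alpha\in(\Z/d)^N$ with $\sum\alpha_i=0$, where
$\alpha(t_i)=\zeta^{\alpha_i}$. Let $S$ be the set of those with all
$\alpha_i\neq0$, and put $|\alpha|=\sum\{\alpha_i/d\}$.

We identify $H$ with primitive homology by Poincar\'e duality.

\begin{prop}[{\cite{Ph}, \cite[Corollary 2.2 and \S2]{Lo}}]\label{pham}
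The $\Z[G]$--module $H$ is generated by Pham's vanishing cycle $e$, and
$\sum_{g}Q(e,ge)\,g=\pm\prod_i(1-t_i)$. The space $H_\C$ is the sum of one
eigenline for each $\alpha\in S$. Each eigenline has a pure Hodge type,
and two of them have the same type if and only if they have the same value
of $|\alpha|$.
\end{prop}

Let $e_\alpha$ be the component of $e$ in the eigenline of $\alpha$.
Fourier inversion gives
$|Q(e_\alpha,\bar e_\alpha)|=|G|^{-1}\prod_i|1-\zeta^{\alpha_i}|$. The
eigenlines are orthogonal for the Hodge norm, so for $u\in\Z[G]$
\begin{equation}\label{hodgenorm}
\nm{ue}=\frac1{|G|}\sum_{\alpha\in S}|\alpha(u)|^2
\prod_{i=1}^N|1-\zeta^{\alpha_i}|.
\end{equation}

\subsection{The Klein Hodge structure}\label{kleinsetup}
Let $N$ be odd and let $X$ be given by
$f=\sum_{j\in\Z/N}x_j^kx_{j+1}=0$. Set
\[
m=\frac{k^N+1}{d}=\sum_{j=0}^{N-1}(-k)^j .
\]
Define rational numbers $\vartheta_j$ by
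$k\vartheta_j+\vartheta_{j+1}=\delta_{j,0}$. Then
$\vartheta_0=k^{N-1}/(md)$ and $\vartheta_j\equiv(-k)^j\vartheta_0$ modulo
$\Z$ for $0\le j<N$. The symmetry
$\sigma=\mathrm{diag}(e^{2\pi i\vartheta_j})$ has order $m$ in $\Lin(X)$.
Let $\varpi$ be the cyclic permutation of the coordinates. For $n\ge3$ and
$(n,d)\ne(3,3)$ one has
$\Lin(X)=\langle\sigma,\varpi\rangle\simeq\Z/m\rtimes\Z/N$, by
\cite[Theorem B]{GLMV}.

\begin{lm}\label{kleinhodge}
The space $H_\C$ is the sum of lines $H_a$, $0\ne a\in\Z/m$, on which
$\sigma^*$ acts by $e^{2\pi ia/m}$. The line $H_a$ has Hodge type
$(n+1-\eta(a),\eta(a)-1)$, where
\[
\eta(a)=\sum_{j=0}^{N-1}\{(-k)^ja/m\}.
\]
The permutation $\varpi$ multiplies the indices $a$ by $(-k)^{\pm1}$.
\end{lm}

\begin{proof}
The monomials $\prod x_j^{r_j-1}$ with $1\le r_j\le k$ are a basis of the
Jacobian ring of $f$ \cite{Kr}. By Griffiths' residue description
\cite{Gr}, those with $\sum r_j=cd$ give a basis of $H^{n+1-c,c-1}$. The
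residue is an eigenvector of $\sigma^*$ with eigenvalue
$\exp(2\pi i\sum r_j\vartheta_j)$.

Define $b_j\in\Q$ by $r_j=kb_j+b_{j-1}$. Then $\sum b_j=c$ and
$\sum r_j\vartheta_j=b_0$. The inequalities $kb_{\min}\ge1-b_{\max}$ and
$kb_{\max}\le k-b_{\min}$ give $0\le b_j\le1$. If some $b_j$ were $0$ or
$1$, the $b_j$ would alternate between $0$ and $1$, which is impossible
for odd $N$. Hence $b_{-j}=\{(-k)^jb_0\}$. Summing over $j$ shows that
$a=mb_0$ is an integer and that $c=\eta(a)$. The residue $a$ is non--zero
and determines $(r_j)$. Since $H$ has rank $(k^N-k)/d=m-1$, every non--zero
$a$ occurs. Finally, $\varpi$ permutes the $b_j$ cyclically.
\end{proof}

\section{Tensor lattices with a diagonal symmetry}

\subsection{The lattice $R$}
Let $R=\Z[t]/(1+t+\dots+t^{d-1})$ and $\varphi=\pi/2d$. We give $R$ the
inner product
\[
\langle a,b\rangle=\frac1{2\cot\varphi}\sum_{j=1}^{d-1}
a(\zeta^j)\,\overline{b(\zeta^j)}\,|1-\zeta^j| .
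\]

\subsubsection{The weights}
For odd $l$ one has $\sum_{j=1}^{d-1}\sin(lj\pi/d)=\cot l\varphi$. It
follows that $\nm{t^x}=1$ and that $\langle t^x,t^y\rangle=-p(x-y)$ for
$x\ne y$ in $\Z/d$, where
\[
p(s)=\frac{\sin^2\varphi}{\sin(2s-1)\varphi\,\sin(2s+1)\varphi}
=\frac{\sin^2\varphi}{\sin^2(\pi s/d)-\sin^2\varphi}>0
\qquad(0<s<d).
\]
Since $\sum t^x=0$, we have $\sum_{s\ne0}p(s)=1$. The weight
$p(s)=p(-s)$ decreases with the distance of $s$ from $0$. We abbreviate
\[
p=p(1)=\frac1{1+2\cos(\pi/d)}\in\Bigl(\frac13,\frac12\Bigr],
\qquad \rho=2-2p .
\]
Both $p$ and $p(2)$ decrease with $d$ for $d\ge4$, because
$\sin\varphi/\sin l\varphi$ increases with $\varphi$. The numerical
estimates below use this monotonicity and Table \ref{values}.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c}
d&p&p(2)&\rho\\ \hline
4&0.41421&0.17157&1.17157\\
5&0.38197&0.11803&1.23607\\
6&0.36603&0.09808&1.26795\\
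7&0.35690&0.08815&1.28621
\end{array}
\]
\caption{The first weights, rounded to five decimals.}\label{values}
\end{table}

\subsubsection{Cuts}
For a proper non--empty subset $A\subset\Z/d$ put $1_A=\sum_{x\in A}t^x$.
Then
\[
\kappa(A):=\nm{1_A}=\sum_{s\ne0}p(s)\,n_s,\qquad
n_s=\#\{x\in A: x+s\notin A\}.
\]

\begin{lm}\label{cut}
If $|A|$ is $1$ or $d-1$, then $\kappa(A)=1$. Otherwise
$\kappa(A)\ge\rho$, and $\kappa(A)\ge4p$ if $A$ is not an interval. If $A$
is invariant under a non--trivial translation, then $\kappa(A)>1.65$.
\end{lm}

\begin{proof}
For an interval with $2\le|A|\le d-2$ we have $n_{\pm1}=1$ and $n_s\ge2$
for the other $s\neq0$. So $\kappa(A)\ge2p+2(1-2p)=\rho$. For a set that
is not an interval, $n_{\pm1}\ge2$, so $\kappa(A)\ge4p>\rho$.

Suppose that the stabilizer of $A$ has order $c\ge2$. For $s$ outside the
stabilizer, $n_s$ is a positive multiple of $c$. If $c=2$ this gives
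$\kappa(A)\ge2(1-p(2))>1.65$. If $c\ge3$ it gives $\kappa(A)\ge6p>2$.
\end{proof}

\subsection{Slices}
Let $\Lambda_r=R^{\otimes r}$, with variables $t_1,\dots,t_r$ and the
tensor product norm. A \emph{monomial} is an element
$\pm t_1^{x_1}\cdots t_r^{x_r}$. It has norm $1$.

For each $i$ we can write $u\in\Lambda_r$ as $u=\sum_xt_i^xw_x$ with
$w_x\in\Lambda_{r-1}$. These \emph{slices} are unique up to adding the
same element to all of them, and
\begin{equation}\label{dirichlet}
\nm u=\sum_{\{x,y\}}p(x-y)\,\nm{w_x-w_y},
\end{equation}
the sum being over unordered pairs.

\begin{df}
The \emph{classes} of $u\ne0$ at $i$ are the sets of $x\in\Z/d$ on which
$w_x$ takes a given value. There are at least two. We call $u$
\emph{split} at $i$ if $u=t_i^xu'$ with $u'\in\Lambda_{r-1}$, that is, if
the classes are one point and its complement. We write $\nu(u)$ for the
number of indices at which $u$ is not split.
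\end{df}

Let $A_1,\dots,A_c$ be the classes of $u$ at $i$. By \eqref{dirichlet} and
induction on $r$, every $u\neq0$ satisfies
\begin{equation}\label{classes}
\nm u\ge\tfrac12\bigl(\kappa(A_1)+\dots+\kappa(A_c)\bigr)\ge1 .
\end{equation}

\begin{lm}\label{bounds}
Let $0\neq u\in\Lambda_r$.
\begin{enumerate}
\item If $u$ has two classes at every index, then
$u=c\prod_i1_{A_i}(t_i)$ with $c\in\Z$.
\item $\nm u\ge\min(\rho^{\nu(u)},2-p)$. If $u$ is not a monomial, then
$\nm u\ge\rho$ for $d\ge4$, and $\nm u\ge3/2$ for $d=3$.
\item For $d\ge4$, three monomials never have sum zero.
\item If for every $i$ some $t_i^{s_i}\neq1$ fixes $u$, then
$\nm u\ge1.65^{\,r}$.
\end{enumerate}
\end{lm}

\begin{proof}
Two classes at the first index mean that $u=1_{A_1}(t_1)u'$, and $u'$ has
the same classes as $u$ at the other indices. This gives (1), and in this
case $\nm u\ge c^2\rho^{\nu(u)}$. If there are three or more classes at
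some index, \eqref{classes} and Lemma \ref{cut} give
$\nm u\ge\frac12(2+\rho)=2-p$. This proves (2), noting that for $d=3$ two
classes always mean that $u$ is split.

The sum of two monomials has norm $0$ or at least $2-2p$, which exceeds
$1$ for $d\ge4$. This gives (3). In (4) the difference $w_{x+s_i}-w_x$ is
independent of $x$, and is therefore zero. So all classes are periodic,
and the differences of slices again satisfy the hypothesis. Now use
\eqref{dirichlet}, Lemma \ref{cut} and induction.
\end{proof}

\subsection{The diagonal symmetry}
On each $\Lambda_r$ let $h=t_1\cdots t_r$ and $E=1+h+\dots+h^{d-1}$. The
number of factors will be clear from the element on which they act.

\begin{df}
An element $u$ is \emph{invariant} if $hu=u$, and \emph{null} if $Eu=0$.
\end{df}

The characters of $\Lambda_r$ are the $\alpha\in(\Z/d\setminus0)^r$. An
element is null if and only if it is killed by all $\alpha$ with
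$\sum\alpha_i=0$. In $\Lambda_r$ we have
\begin{equation}\label{normE}
\nm E=d\Bigl(1+(-1)^r\sum_{s\ne0}p(s)^r\Bigr).
\end{equation}

\subsubsection{The slices of an invariant element}
Let $v\in\Lambda_r$ be invariant with slices $w_x$ at some index, and set
$v_s=w_s-w_0$. Invariance says that $h(w_x-w_y)=w_{x+1}-w_{y+1}$. Hence
\begin{equation}\label{vs}
w_{x+s}-w_x=h^xv_s,\qquad v_s=(1+h+\dots+h^{s-1})v_1 .
\end{equation}
Summing over $x$ shows that $v_s$ is null. If $s$ is a unit of $\Z/d$,
then $v_s$ determines $v$. By \eqref{dirichlet},
\begin{equation}\label{slice}
\nm v=\frac d2\sum_{s\ne0}p(s)\nm{v_s}\ge dp\,\nm{v_1}.
\end{equation}

\begin{lm}\label{null}
\begin{enumerate}
\item A non--zero invariant element is not split at any index.
\item If $t_i^xz$ is null, with $z\in\Lambda_{r-1}$, then $z$ is
invariant.
\item For $r\ge2$, a non--zero null element $u\in\Lambda_r$ has
$\nu(u)\ge2$.
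\end{enumerate}
\end{lm}

\begin{proof}
By \eqref{vs} the partition into classes is invariant under translation,
which gives (1). Suppose that a character $\alpha'$ with non--zero sum does
not kill $z$. It extends to a character with sum zero which does not kill
$t_i^xz$. This gives (2). If $u$ in (3) is split, then $u=t_i^xz$ with $z$
invariant. As $\Lambda_1$ has no non--zero invariants, $r\ge3$, and
$\nu(u)=r-1$ by (1). If $u$ is nowhere split, then $\nu(u)=r$.
\end{proof}

\subsubsection{The relation to the Fermat lattice}
For $u\in\Lambda_N$ we have $\alpha(uE)=d\,\alpha(u)$ if $\alpha\in S$,
and $\alpha(uE)=0$ otherwise. Comparing with \eqref{hodgenorm} we obtain:

\begin{lm}\label{embed}
The map $ue\mapsto uE$ embeds the Fermat lattice $H$ into the invariants
of $\Lambda_N$. It multiplies the Hodge norm by a constant.
\end{lm}

\section{Short vectors}

The aim of this section is the following theorem.

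\begin{thm}\label{short}
Let $d\ge3$ and $N\ge4$, with $d\ge5$ if $N=4$. If $v\in\Lambda_N$ is
invariant and $0<\nm v\le\nm E$, then $v=aE$ for a monomial $a$.
\end{thm}

\begin{crl}\label{shortH}
For a Fermat hypersurface other than the cubic and the quartic surface,
the shortest non--zero vectors of $H$ are the $\pm ge$ with $g\in G$.
\end{crl}

The corollary follows by Lemma \ref{embed}. To prove the theorem we first
classify the short null elements of $\Lambda_{N-1}$, since these occur as
the $v_s$.

\subsection{Short null vectors for $d\geq4$}
We distinguish three cases, with constants $\theta$ and $\beta$ as in
Table \ref{cases}.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c}
\text{case}&r&d&\theta&\beta\\ \hline
\mathrm{I}&\ge4&\ge4&2.025&2-p\\
\mathrm{II}&3&\ge6&2.1&\min(\rho^2,2-p)\\
\mathrm{III}&3&5&2.088&\rho^2
\end{array}
\]
\caption{The three cases.}\label{cases}
\end{table}

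We have $\rho^3\ge2-p$ for $d\ge4$. So by Lemma \ref{bounds}, a non--zero
element $b\in\Lambda_{r-1}$ has $\nm b\ge\beta$ if it is nowhere split,
and also if $\nu(b)\ge3$.

\begin{prop}\label{key}
In each of the three cases, a null element $u\in\Lambda_r$ with
$0<\nm u\le\theta$ has the form $(1-h^j)a$ with $a$ a monomial and
$j\ne0$.
\end{prop}

The proof occupies \S\S\ref{s1}--\ref{s6}.

\subsubsection{$u$ is nowhere split}\label{s1}
Otherwise $u=t_i^xz$ with $z$ invariant, and $\nm u=\nm z$. We apply
\eqref{slice} to $z$. In case I the element $z_1$ has $\nu\ge2$ by Lemma
\ref{null}, so $\nm z\ge dp\min(\rho^2,2-p)>1.65\cdot1.37>\theta$. In case
II, $\nm z\ge dp>2.19$. In case III the ring $R$ is a domain, so all $z_s$
are non--zero and $\nm z\ge5/2$. Each of these is a contradiction.

\subsubsection{$u$ has at most three classes at each index}
Suppose there are four or more. If $d\ge5$, then \eqref{classes} gives
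$\nm u\ge\frac12(3+\rho)>2.11$. If $d=4$, all four slices are distinct,
and by Lemma \ref{bounds}(3) some difference is not a monomial. Then
$\nm u\ge2+p(2)(\rho-1)>2.029$.

\subsubsection{$u$ has three classes at some index}
Otherwise $u=c\prod1_{A_i}(t_i)$ with $2\le|A_i|\le d-2$, and
$\nm u\ge\rho^r$. This exceeds $\theta$ unless $(d,r)$ is $(5,3)$, $(4,4)$
or $(6,3)$.

For $d=5$ no character kills $u$, so $u$ is not null. In the other two
cases we may replace $A_i$ by its complement and assume $|A_i|\le d/2$.
Suppose that some $A_i$ is not an interval of length two. For $d=4$ we get
$\nm u\ge4p\rho^3>2.6$. For $d=6$ an interval of length three has
$\kappa=\rho+p(3)>1.339$ and $4p$ is larger still, so
$\nm u>1.339\rho^2>2.15$. Hence $u$ is a multiple of a monomial times
$\prod(1+t_i)$. This is not null, as the characters $(1,3,1,3)$ and
$(1,1,4)$ show.

\subsubsection{The three differences}\label{s4}
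Say that $u$ has the classes $A_1,A_2,A_3$ at the first index. Let
$b_1,b_2,b_3\in\Lambda_{r-1}$ be the differences of the three slices, with
$b_i$ belonging to the two classes other than $A_i$ and
$b_1+b_2+b_3=0$. We claim:
\begin{itemize}
\item[(a)] one of the $b_i$ has norm at least $\beta$;
\item[(b)] if two are monomials, the third has norm at least $2-2p^2$.
\end{itemize}

Suppose that $b_1$ and $b_2$ are split at the same index $i$, say
$b_1=t_i^xb_1'$ and $b_2=t_i^yb_2'$. Then $x\ne y$, since $u$ is not split
at $i$. Applied to two monomials, this shows that they have different
exponents at all $r-1\ge2$ indices, which gives (b). It also shows that
$b_3$ is not split at $i$. If $b_3$ were split at another index $l$, then
$b_1'$ and $b_2'$, being differences of its slices, would be split at $l$
with the same exponent. Then $u$ would be split at $l$. So $b_3$ is
nowhere split, and (a) holds.

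It remains to treat (a) when at most one $b_i$ is split at each index.
Then $\sum\nu(b_i)\ge2(r-1)$. If $r=3$, some $b_i$ is nowhere split. If
$r\ge4$, either some $\nu(b_i)\ge3$ or all $\nu(b_i)=2$. The latter would
give $\nm u\ge(2-p)\min(\rho^2,2-p)>2.17$ by \eqref{dirichlet}. This
proves (a).

Consequently the norms of the $b_i$ are bounded below, in some order, by
one of the triples
\begin{equation}\label{triples}
(2-2p^2,\,1,\,1)\qquad\text{or}\qquad(\beta,\,\rho,\,1).
\end{equation}

\subsubsection{Two of the classes are points}
Suppose not. Then $d\ge5$, and two of the $\kappa(A_i)$ are at least
$\rho$. If $\nm{b_i}\ge c_j+c_l$ whenever $\{i,j,l\}=\{1,2,3\}$, then
\eqref{dirichlet} gives $\nm u\ge\sum c_i\kappa(A_i)$. For the triples
\eqref{triples} we can take the $c_i$ to be, in some order,
\[
(1-p^2,\;1-p^2,\;p^2)\qquad\text{or}\qquad
\tfrac12(\beta+\rho-1,\;\beta-\rho+1,\;\rho-\beta+1).
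\]
In both cases the entries are non--negative, the first is the largest, and
the other two have sum $1$. Thus
\[
\nm u\ge\rho+1-p^2\qquad\text{or}\qquad
\nm u\ge\rho+\tfrac12(\beta+\rho-1).
\]
The first bound exceeds $2.09$ for $d=5$ and $2.13$ for $d\ge6$. The
second exceeds $2.11$. Both contradict $\nm u\le\theta$.

\subsubsection{End of the proof}\label{s6}
We can now write $u=t_1^xa+t_1^yb$ with $a,b\in\Lambda_{r-1}$ and
$j=y-x\ne0$. With $q=p(j)\le p$,
\begin{equation}\label{ab}
\nm u=(1-q)(\nm a+\nm b)+q\nm{a-b}.
\end{equation}
Suppose that neither $a$ nor $b$ is a monomial. By \S\ref{s4}(a),
\[
\nm u\ge\min\bigl(2(1-p)\rho+p\beta,\ (1-p)(\beta+\rho)+p\bigr).
\]
In case I both expressions equal $4-6p+3p^2>2.029$. The minimum exceeds
$2.18$ in case II and $2.09$ in case III. So we may assume that $a$ is a
monomial.

Put $z=b+h^ja$. Then $u=(1-h^j)t_1^xa+t_1^yz$. The first summand is null,
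so $z$ is invariant by Lemma \ref{null}. We have to show that $z=0$.
Assume that $z\neq0$. If $b$ and $b-a$ are both nowhere split, then
\eqref{ab} gives $\nm u\ge1-p+\beta>2.14$. So one of them is split at some
index $i$.

Look at the slices at $i$ of
\[
z=b+h^ja=(b-a)+a+h^ja .
\]
If $b$ is split, its exponent differs from that of $h^ja$, because $z$ is
not split. If $b-a$ is split, its exponent differs from that of $a$ or
from that of $h^ja$, and these two are distinct. In either case we can
choose the slices of $z$ so that at least $d-3$ of them vanish and one is
a monomial. By \eqref{vs}, some $z_s\in\Lambda_{r-2}$ is a monomial.

In case I this contradicts Lemma \ref{null}(3). In cases II and III we
have $z_s\in R$ and $z_s(\zeta)\ne0$. By \eqref{vs}, $z_{s'}(\zeta)\neq0$
for all $s'\ne0$, so all slices of $z$ are distinct. But $d-3\ge2$ of them
vanish. This proves Proposition \ref{key}. \qed

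\subsection{Proof of Theorem \ref{short} for $d\ge4$}
We are in one of the cases of Table \ref{cases}, with $r=N-1$.

\subsubsection{The norm of $E$}
Put $\varepsilon=\sum_{s\neq0}p(s)^N$, so that
$\nm E=d(1+(-1)^N\varepsilon)$. Let $P=2p$ in cases I and II, and $P=1$ in
case III. For even $N$ we claim that
\begin{equation}\label{eps}
2\varepsilon<P(\theta-2).
\end{equation}
Since $1-2p<p$, we have $2\varepsilon/p\le4p^{N-1}+2p(2)^{N-1}$. In case I
we have $N\ge6$, and this is less than $0.0492<0.05$. In case II it is
less than $0.1982<0.2$. In case III, $2\varepsilon<0.086$. This proves
\eqref{eps}. In particular $\nm E<1.05\,d$ for all $N$.

\subsubsection{The choice of an index}
If $v$ were fixed by some $t_i^{s_i}\ne1$ for every $i$, then
\eqref{slice} and Lemma \ref{bounds}(4) would give
$\nm v\ge dp\cdot1.65^3>1.4\,d$. So we may assume that no $t_N^s\neq1$
fixes $v$. We slice at the last index. By \eqref{vs}, all $v_s$ with
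$s\ne0$ are non--zero.

\subsubsection{A short slice}
We claim that $\nm{v_s}\le\theta$ for some unit $s$. By Proposition
\ref{key}, each $v_s$ has norm greater than $\theta$ or norm
$2-2(-p(j))^{N-1}$ for some $j$. Suppose that the claim fails.

If $N$ is even, all $v_s$ have norm greater than $2$. The units have total
weight at least $P$, so \eqref{slice} and \eqref{eps} give
\[
\tfrac2d\nm v>2+P(\theta-2)>2+2\varepsilon=\tfrac2d\nm E .
\]
If $N$ is odd, we are in case I and all $v_s$ have norm at least
$2-2p^4$. Then
\[
\tfrac2d\nm v>2+0.05\,p-2(1-2p)p^4>2>\tfrac2d\nm E,
\]
since $(1-2p)p^3\le27/2048$. Both contradict the hypothesis on $v$.

\subsubsection{Conclusion}
So $v_s=(1-h^j)a$ for a unit $s$ and a monomial $a\in\Lambda_{N-1}$. Write
$j=ls$ with $0<l<d$. The element $E\in\Lambda_N$ has the slices $h^x$, so
$E_s=h^s-1$. Multiplying $E$ by $t_N^{-1}$ is the same as multiplying it
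by $t_1\cdots t_{N-1}$. Since $v_s$ determines $v$, it follows that
\[
v=-a\,1_A(t_N)\,E,\qquad A=\{0,-s,\dots,-(l-1)s\}.
\]
By the Cauchy--Schwarz inequality,
\[
\tfrac1d\nm v=\sum_x\langle1_A,t^x1_A\rangle\langle1,t^x\rangle^{N-1}
\ge\kappa(A)\Bigl(1-\sum_{x\ne0}p(x)^{N-1}\Bigr)
\ge\kappa(A)(1-p^{N-2}).
\]
Now $\rho(1-p^{N-2})>1.055$, both for $N=4$, $d\ge5$ and for $N\ge5$,
$d\ge4$. Therefore $\kappa(A)<\rho$, and $1_A$ is a monomial by Lemma
\ref{cut}. \qed

\subsection{Proof of Theorem \ref{short} for $d=3$}
Here $p=\frac12$ and $N\ge5$. Since $v_2=-h^2v_1$, formula \eqref{slice}
reads $\nm v=\frac32\nm{v_1}$. By Lemmas \ref{null}(3) and
\ref{bounds}(2), a non--zero invariant element of $\Lambda_r$ with $r\ge3$
therefore has norm at least $9/4$.

Let $u=v_1$. By \eqref{normE}, $\nm u\le33/16<9/4$. So $u$ is not split,
by Lemma \ref{null}(2), and it has three classes at the first index. The
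norms of the three differences of slices have sum $2\nm u<9/2$, so one of
the differences is a monomial. Thus $u=t_1^xa+t_1^yb$ with
$a\in\Lambda_{N-2}$ a monomial.

Put $j=y-x$. As in \S\ref{s6}, the element $z=b+h^ja$ is invariant, and so
is $z'=aE-z$. We have $b=z-h^ja$ and $b-a=h^{2j}a-z'$. For invariant $w$
one has $\langle w,h^ia\rangle=\frac13\langle w,aE\rangle$. Therefore
\[
2\nm u=1+\nm b+\nm{b-a}=3+\nm z+\nm{z'}-\tfrac23\nm{aE}.
\]
Here $\nm{aE}\le27/8$ by \eqref{normE}. If $z$ and $z'$ were both
non--zero, the right hand side would be at least $21/4$, which is too
large. If $z=0$, then $u=(1-h^j)t_1^xa$. If $z'=0$, then
$u=-(1-h^{2j})t_1^{x+2j}a$. As $1-h^2=h^2(h-1)$, in both cases
$u=(h-1)a'$ for a monomial $a'$. Hence $v=a'E$. \qed

\section{A Torelli theorem for Fermat and Klein hypersurfaces}

Our main result is the following. The groups are listed in Table
\ref{groups}.

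\begin{thm}\label{main}
Let $d\ge3$. The punctual Torelli principle holds for
\begin{enumerate}
\item the Fermat hypersurface of degree $d$ and dimension $n\ge2$, if
$(n,d)\ne(2,3)$;
\item the Klein hypersurface of degree $d$ and dimension $n\ge3$, if $n+2$
is a prime which does not divide $d$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\[
\begin{array}{c|c|c}
X&\text{restriction}&\Aut H(X)/\{\pm1\}\\ \hline
\text{Fermat}&(n,d)\ne(2,3)&(\Z/d)^{N-1}\rtimes S_N\\
\text{Klein}&N\ge5\text{ prime},\ N\nmid d,\ (n,d)\ne(3,3)
&\Z/m\rtimes\Z/N\\
\text{Klein}&(n,d)=(3,3)&\mathrm{PSL}_2(\mathbb F_{11})
\end{array}
\]
\caption{The automorphism groups of the Hodge structures.}\label{groups}
\end{table}

\begin{crl}
The punctual Torelli principle holds for every Klein hypersurface of
Wagstaff type of dimension $n\ge3$.
\end{crl}

Indeed, if $m$ is prime then so is $N$, see \cite{GLMV}. If $N$ divided
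$d$, it would divide $m$, which is a prime larger than $N$.

For the quartic surface and the cubic threefold, Theorem \ref{main} is
part of the known strong Torelli theorems \cite{PS,CG,Be}. We exclude
these two from now on.

\subsection{The case of the Fermat hypersurface}
Let $\gamma\in\Aut H$. By Corollary \ref{shortH} it permutes the vectors
$\pm ge$.

\subsubsection{A second invariant form}
The functionals $\lambda_\alpha(ue)=\alpha(u)$, $\alpha\in S$, are a basis
of $H_\C^*$. The hermitian form $\sum_g|\lambda(ge)|^2$ on $H_\C^*$ is
preserved by $\gamma$. For this form the $\lambda_\alpha$ are orthogonal
and of equal length. Hence $\gamma$ preserves the dual form
\[
B(v,v')=\sum_{\alpha\in S}\lambda_\alpha(v)\overline{\lambda_\alpha(v')}.
\]
For $g=\prod t_i^{g_i}$ let $n_s$ be the number of $i$ with $g_i=s$. Then
\[
(-1)^Nd\,B(ge,e)=\sum_{s\in\Z/d}(-k)^{n_s}.
\]
The right hand side is $(-k)^N+k$ for $g=1$, and it is $(-k)^{N-1}-1$ for
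$g=t_i^x\neq1$. For every other $g$ all $n_s$ are at most $N-2$, and by
convexity the absolute value is at most $k^{N-2}+k^2+k-1$. In our range,
\[
k^N-k>k^{N-1}+1\qquad\text{and}\qquad
k^{N-1}-1>k^{N-2}+k^2+k-1 .
\]
So the three cases are distinguished by $|B(ge,e)|$.

In particular, the $2|G|$ vectors $\pm ge$ are distinct. As $S_N$ acts
faithfully on $G$, the map $\{\pm1\}\times\Lin(X)\to\Aut H$ is injective.

Write $\gamma(ge)=\epsilon(g)\pi(g)e$ with $\epsilon(g)=\pm1$. Then $\pi$
is an automorphism of the graph on $G$ in which $g$ is joined to all
$gt_i^x\ne g$. The form $B$ has the same non--zero value on all edges, and
the graph is connected. So $\epsilon$ is constant, and we may assume that
$\epsilon=1$.

\subsubsection{The lines}
Call the cosets of $\langle t_i\rangle$ the lines of direction $i$. Since
$N\ge4$, two neighbours of $1$ in different directions are not joined.
Hence the lines are the maximal cliques, and $\pi$ permutes them.

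Let $L=g\langle t_i\rangle$, and let $g'=gt_j^b$ with $j\ne i$ and
$b\ne0$. Every point of the parallel line $g'\langle t_i\rangle$ has a
neighbour on $L$. This fails for the lines $g'\langle t_l\rangle$ with
$l\neq i,j$. Indeed, for $c\ne0$ the element $t_j^bt_l^ct_i^{-a}$ can be a
power of a single generator only if $N=4$ and $c=b=-a$, and we can choose
$c\neq0,b$. So $\pi$ takes parallel lines to parallel lines. Composing
$\gamma$ with an element of $G\rtimes S_N$ and a sign, we may assume that
$\pi(1)=1$ and that $\pi$ preserves each direction.

Identify $G$ with $(\Z/d)^{N-1}$ by means of $t_1,\dots,t_{N-1}$. Since
$\pi$ preserves the first $N-1$ directions,
$\pi(x)=(\pi_1(x_1),\dots,\pi_{N-1}(x_{N-1}))$. Since it preserves the
last one, $\pi_i(x_i+1)-\pi_i(x_i)$ is independent of $i$ for every $x$.
So this difference is a constant $c$. Thus $\pi(g)=g^c$ for a unit $c$.

\subsubsection{The multiplier}
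We have $\lambda_\alpha\circ\gamma=\lambda_{c\alpha}$. Since $\gamma$
preserves Hodge types, $|c\alpha|=|\alpha|$ for all $\alpha\in S$.

Let $1\le a\le d-2$. As $N-2\ge2$, the pairs $(a,2)$ and $(a+1,1)$ can be
completed to elements of $S$ by the same entries. It follows that
$\psi(a)=\{ca/d\}-\{a/d\}$ satisfies $\psi(a+1)-\psi(a)=\psi(2)-\psi(1)$.
So the permutation $a\mapsto d\{ca/d\}$ of $\{1,\dots,d-1\}$ is an affine
function, and $c=\pm1$.

If $c=-1$, then $|\alpha|=N/2$ for all $\alpha\in S$. But there is an
$\alpha\in S$ with $|\alpha|=\lceil N/d\rceil<N/2$. Hence $c=1$ and
$\gamma$ is the identity. This proves Theorem \ref{main}(1). \qed

\subsection{The case of the Klein hypersurface}
We use the notation of \S\ref{kleinsetup} and put $\Gamma=\Aut H$. Let
$U\subset(\Z/m)^*$ be the subgroup generated by $-k$.

\subsubsection{The prime factors of $m$}
The number $m$ is odd. A prime $\ell$ dividing both $m$ and $d$ would
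divide $N$, since $-k\equiv1$ modulo $d$. This is excluded. So for every
prime $\ell\mid m$ we have $\ell\nmid d$, and $-k$ has order $N$ modulo
$\ell$. In particular $\ell\equiv1$ modulo $2N$.

Call the maximal prime powers dividing $m$ its \emph{components}. Some
component is larger than $4N+1$. Otherwise $m\le4N+1$, because one of
$2N+1$ and $4N+1$ is divisible by $3$. But $m\ge(2^N+1)/3>4N+1$ for
$N\ge7$, and $m\ge61$ for $N=5$, $d\ge4$. We fix such a component
$\ell_0^{e_0}$.

\subsubsection{The conjugate Hodge decompositions}
For a divisor $m_1>1$ of $m$, let $H_{(m_1)}$ be the sum of the lines
$H_a$ with $a$ of order $m_1$. It is defined over $\Q$.

\begin{lm}\label{blocks}
The group $\Gamma$ preserves each $H_{(m_1)}$, and it preserves
$W=\bigoplus_{u\in U}H_u$.
\end{lm}

\begin{proof}
The Galois automorphism $e^{2\pi i/m}\mapsto e^{2\pi it/m}$ commutes with
$\Gamma$ and takes $H_a$ to $H_{ta}$. Write $a\sim b$ if
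$\eta(ta)=\eta(tb)$ for all $t\in(\Z/m)^*$. By Lemma \ref{kleinhodge},
$\Gamma$ preserves the sum of the lines in each equivalence class.

Let $Y(m_1)$ be the set of odd primitive Dirichlet characters modulo $m_1$
which are trivial on $U$. For $\chi\in Y(m_1)$ consider
$\sum_t\bar\chi(t)\eta(ta)$. This vanishes unless $m_1$ divides the order
of $a$. If $a=(m/m_1)a_1$ has order $m_1$, it equals $\chi(a_1)$ times a
positive multiple of $\sum_{t=1}^{m_1}\bar\chi(t)t$. The last sum is
non--zero \cite[Ch.~4]{Wa}. It therefore suffices to prove two things:
each $Y(m_1)$ is non--empty, and $Y(m)$ generates the group of all
characters of $(\Z/m)^*/U$. The first shows that equivalent elements have
the same order. The second then shows that the class of $1$ is $U$.

For a prime power $\ell^e\mid m$, let $K_{\ell^e}$ be the group of
characters modulo $\ell^e$ which are trivial on $U$. It is cyclic of even
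order $\ell^{e-1}(\ell-1)/N$, and half of its elements are odd. Given any
character $\psi$ modulo $\ell^e$, we look for $\chi\in K_{\ell^e}$ such
that $\chi$ and $\chi\psi$ are both primitive.
\begin{itemize}
\item If $e\ge2$, this excludes at most a fraction $2/\ell$ of the
elements of each parity. So $\chi$ exists, with either parity.
\item If $e=1$, this excludes at most two elements. So $\chi$ exists if
$\ell\geq4N+1$. It exists with either parity if $\ell>4N+1$, or if
$\ell=4N+1$ and $\psi=1$.
\item If $\ell^e=2N+1$, we can take the quadratic character, unless $\psi$
is quadratic. This character is odd.
\end{itemize}
Taking all $\psi$ trivial and multiplying over the components of $m_1$, we
see that $Y(m_1)$ is non--empty.

Now let $\psi$ be an even character of $(\Z/m)^*/U$. If $2N+1$ is a prime
component of $m$, assume for the moment that $\psi$ is not quadratic
there. Adjusting the parity at $\ell_0^{e_0}$, we find $\chi\in Y(m)$ with
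$\chi\psi\in Y(m)$. So $\psi$ lies in the group generated by $Y(m)$. In
the remaining case, choose a character $\psi'$ of $N$--power order which
is trivial on $U$ and non--trivial at $2N+1$. This is possible, since the
value on $-k$ can be compensated at $\ell_0^{e_0}$. The previous argument
applies to $\psi'$ and to $\psi\psi'$. So $Y(m)$ generates all even
characters of $(\Z/m)^*/U$, and it contains an odd one.
\end{proof}

\subsubsection{The action on $H_{(m)}$}

\begin{lm}\label{top}
The group $\{\pm1\}\times\langle\sigma,\varpi\rangle$ maps isomorphically
onto the image of $\Gamma$ in $GL(H_{(m)})$.
\end{lm}

\begin{proof}
Injectivity follows from Lemma \ref{kleinhodge}, as $m$ is odd. Let
$\Gamma_W$ be the image of $\Gamma$ in $GL(W)$, where $\dim W=N$. Put
$\ell=\ell_0$ and $\tau=\sigma^{m/\ell}$. We claim that the image of
$\tau$ lies in a normal $\ell$--subgroup of $\Gamma_W$.

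If $e_0=1$, then $N<(\ell-1)/2$. By the theorem of Feit and Thompson
\cite{FT}, a finite group with a faithful complex representation of degree
less than $(\ell-1)/2$ has a normal Sylow $\ell$--subgroup. This proves
the claim for $e_0=1$.

If $e_0\ge2$, reduce the lattice $W\cap(H\otimes\Z[e^{2\pi i/m}])$ modulo
a prime above $\ell$. The kernel of the action of $\Gamma_W$ on the
reduction is a normal $\ell$--subgroup. Since $N<\ell$, a unipotent
$N\times N$ matrix in characteristic $\ell$ has trivial $\ell$--th power.
So the kernel contains $\tau=(\sigma^{m/\ell^2})^\ell$.

An $\ell$--group in $GL(W)$ is diagonalizable, because $N<\ell$. Moreover
$\tau$ has distinct eigenvalues on $W$. Hence every $\gamma\in\Gamma$
permutes the lines $H_u$, $u\in U$. After composing with a power of
$\varpi$, we may assume that $\gamma$ preserves $H_1$. By Galois
conjugation it then preserves all the lines in $H_{(m)}$, and so it
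commutes with $\sigma$ there. The rational form of $H_{(m)}$ is a
one--dimensional vector space over $\Q(e^{2\pi i/m})$. On it $\gamma$ acts
as a root of unity of this field, that is, as $\pm\sigma^j$.
\end{proof}

\subsubsection{The complement of $X$}

\begin{lm}\label{tate}
Let $\ell\mid m$ be a prime and $\tau=\sigma^{m/\ell}$. Every
$\tau$--invariant element of $H\otimes\Z_{(\ell)}$ has the form $Tx$,
where $T=1+\tau+\dots+\tau^{\ell-1}$.
\end{lm}

\begin{proof}
Since $-k$ has order $N$ modulo $\ell$, the diagonal entries of $\tau$ are
distinct. So its fixed points in $\PP^{N-1}$ are the coordinate points,
and these lie on $X$. Thus $\langle\tau\rangle$ acts freely on
$V=\PP^{N-1}\setminus X$.

By duality $H_i(V)=H^{2N-2-i}(\PP^{N-1},X)$. In the even degrees $j$ with
$n<j\le 2n$, the restriction $H^j(\PP^{N-1})\to H^j(X)$ is multiplication
by $d$, which is prime to $\ell$. Hence the only non--zero homology groups
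of $V$ over $\Z_{(\ell)}$ are $H_0=\Z_{(\ell)}$ and
$H_{N-1}=H\otimes\Z_{(\ell)}$.

The quotient $V/\langle\tau\rangle$ is smooth and affine, so it has the
homotopy type of a complex of dimension at most $N-1$. This gives an exact
sequence
\[
0\to H\otimes\Z_{(\ell)}\to C_{N-1}\to\dots\to C_0\to\Z_{(\ell)}\to0
\]
with free $\Z_{(\ell)}[\langle\tau\rangle]$--modules $C_i$. For Tate
cohomology it follows that
\[
\hat H^0(\langle\tau\rangle,H\otimes\Z_{(\ell)})
\simeq\hat H^{-N}(\langle\tau\rangle,\Z_{(\ell)}),
\]
which vanishes because $N$ is odd.
\end{proof}

\subsubsection{Conclusion}
By Lemma \ref{top} it remains to show that an element $\gamma\in\Gamma$
which is trivial on $H_{(m)}$ is trivial on $H$. Let $\ell^e$ be a
component of $m$, and let $m'$ divide $m/\ell^e$. Suppose that $\gamma$ is
trivial on $H_{(m'\ell^e)}$. We show that it is trivial on all
$H_{(m'\ell^i)}$, where $H_{(1)}=0$. Applying this to one prime after the
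other proves the assertion.

The projector onto $\bigoplus_{i}H_{(m'\ell^i)}$ is a rational combination
of powers of $\sigma$ with denominators prime to $\ell$. So it cuts out a
direct summand $M$ of $H\otimes\Z_{(\ell)}$. By Lemma \ref{blocks},
$\gamma$ preserves $M$ and commutes with $T$. The invariants $M^\tau$ span
the sum of the $H_{(m'\ell^i)}$ with $i<e$.

For $x\in M$ our assumption gives $\gamma x-x\in M^\tau$. Therefore
\[
\gamma Tx-Tx=T(\gamma x-x)=\ell(\gamma x-x)\in\ell M^\tau .
\]
By Lemma \ref{tate}, $TM=M^\tau$. So $\gamma$ is congruent to the identity
modulo $\ell$ on $M^\tau$. It has finite order and $\ell$ is odd, so it is
the identity there by Minkowski's lemma. This proves Theorem
\ref{main}(2). \qed

\section{Remarks on nearby hypersurfaces and on the remaining cases}

\subsection{Nearby hypersurfaces}

\begin{prop}\label{near}
Let $X$ be one of the hypersurfaces of Theorem \ref{main}.
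\begin{enumerate}
\item The strong Torelli principle holds for every pair of hypersurfaces
in some analytic neighbourhood of $X$.
\item In any irreducible algebraic family of smooth hypersurfaces which
contains $X$, the very general member satisfies the punctual Torelli
principle.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K=\Lin(X)$. By the slice theorem, the hypersurfaces near $X$ are
parametrized up to projective equivalence by a $K$--stable ball $\Delta$.
The isomorphisms between them are given by the elements of $K$. The period
map $\mathcal P$ on $\Delta$ is $K$--equivariant. It is an immersion by
the infinitesimal Torelli theorem \cite{Gr}, so we may assume that it is
injective.

The isometry group of $(H,Q)$ acts properly discontinuously on the period
domain. After shrinking $\Delta$, an isometry $\gamma$ with
$\gamma\mathcal P(b)=\mathcal P(b')$ for some $b,b'\in\Delta$ therefore
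lies in $\Aut H(X)$. Then $\gamma=\pm g$ with $g\in K$, and $b'=gb$. This
proves (1).

For (2), pass to a smooth Zariski open part of the base over which the
groups $\Lin(X_b)$ form a local system. On its universal cover, each of
the countably many isometries preserves the Hodge structure either
everywhere or on a proper analytic subset. Away from these subsets, the
homomorphism $\{\pm1\}\times\Lin(X_b)\to\Aut H(X_b)$ does not depend on
$b$. By (1) it is bijective at the points close to $X$.
\end{proof}

For instance, let $(n,d)\ne(2,3)$. Then the principle holds for a very
general cyclic cover $x_1^d+g(x_2,\dots,x_N)=0$. It also holds for a very
general sum of forms in given disjoint sets of variables, and for a very
general form invariant under a given subgroup of $\mu_d^N\rtimes S_N$.

\subsection{The cubic surface}
The exception in Theorem \ref{main} is necessary. For a cubic surface, $H$
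is the root lattice $E_6$ up to sign and has pure type $(1,1)$. So
$\Aut H$ has order $103680$, whereas $\Lin(X)$ has order $648$ for the
Fermat cubic.

\subsection{Open cases}
We have not shown that a hypersurface whose Hodge structure is isomorphic
to that of a Fermat hypersurface is itself a Fermat hypersurface.
Proposition \ref{near} gives this only locally. Nor do we treat the Klein
hypersurfaces for which $n+2$ is composite or divides $d$. For these, the
proofs of Lemmas \ref{blocks} and \ref{tate} do not apply as they stand.

\begin{thebibliography}{GLMV}

\bibitem[Be]{Be} A.~Beauville, {\it Les singularit\'es du diviseur
$\Theta$ de la jacobienne interm\'ediaire de l'hypersurface cubique dans
$\PP^4$}. Lecture Notes in Math.\ 947, Springer, 1982, 190--208.

\bibitem[CG]{CG} C.~H.~Clemens and P.~Griffiths, {\it The intermediate
Jacobian of the cubic threefold}. Ann.\ of Math.\ 95 (1972), 281--356.

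\bibitem[CS]{CS} J.~H.~Conway and N.~J.~A.~Sloane, {\it Low-dimensional
lattices VI. Voronoi reduction of three-dimensional lattices}. Proc.\
Roy.\ Soc.\ London A 436 (1992), 55--68.

\bibitem[Do]{Do} R.~Donagi, {\it Generic Torelli for projective
hypersurfaces}. Compositio Math.\ 50 (1983), 325--353.

\bibitem[DLM]{DLM} J.~Duque Franco, A.~Liendo and P.~Montero,
{\it Automorphisms and Hodge isometries of surfaces with $K^2=p_g=1$}.
arXiv:2610.33364.

\bibitem[FT]{FT} W.~Feit and J.~G.~Thompson, {\it Groups which have a
faithful representation of degree less than $(p-1)/2$}. Pacific J.\
Math.\ 11 (1961), 1257--1262.

\bibitem[GLMV]{GLMV} V.~Gonz\'alez-Aguilera, A.~Liendo, P.~Montero and
R.~Villaflor Loyola, {\it On a Torelli principle for automorphisms of
Klein hypersurfaces}. Trans.\ Amer.\ Math.\ Soc.\ 377 (2024).
arXiv:2212.13308.

\bibitem[Gr]{Gr} P.~Griffiths, {\it On the periods of certain rational
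integrals I, II}. Ann.\ of Math.\ 90 (1969), 460--541.

\bibitem[Ki]{Ki} Y.~Kitaoka, {\it Arithmetic of quadratic forms}.
Cambridge Tracts in Math.\ 106, 1993.

\bibitem[KR]{KR} N.~Koblitz and D.~Rohrlich, {\it Simple factors in the
Jacobian of a Fermat curve}. Canad.\ J.\ Math.\ 30 (1978), 1183--1205.

\bibitem[Kr]{Kr} M.~Kreuzer, {\it The mirror map for invertible LG
models}. Phys.\ Lett.\ B 328 (1994), 312--318.

\bibitem[Lo]{Lo} E.~Looijenga, {\it Fermat varieties and the periods of
some hypersurfaces}. Adv.\ Stud.\ Pure Math.\ 58 (2010), 47--67.
arXiv:1005.1733.

\bibitem[MG]{MG} R.~McKilliam and A.~Grant, {\it Finding short vectors in
a lattice of Voronoi's first kind}. Proc.\ IEEE Int.\ Symp.\ Information
Theory, 2012.

\bibitem[PV]{PV} M.~Pastrana and R.~Villaflor, {\it Hodge cycles of Klein
hypersurfaces}. arXiv:2611.29763.

\bibitem[Ph]{Ph} F.~Pham, {\it Formules de Picard--Lefschetz
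g\'en\'eralis\'ees et ramification des int\'egrales}. Bull.\ Soc.\ Math.\
France 93 (1965), 333--367.

\bibitem[PS]{PS} I.~I.~Piatetski-Shapiro and I.~R.~Shafarevich, {\it A
Torelli theorem for algebraic surfaces of type K3}. Izv.\ Akad.\ Nauk SSSR
Ser.\ Mat.\ 35 (1971), 530--572.

\bibitem[Sh]{Sh} T.~Shioda, {\it Arithmetic and geometry of Fermat
curves}. Algebraic Geometry Seminar (Singapore, 1987), World Scientific,
1988, 95--102.

\bibitem[V1]{V1} C.~Voisin, {\it Th\'eor\`eme de Torelli pour les cubiques
de $\PP^5$}. Invent.\ Math.\ 86 (1986), 577--601.

\bibitem[V2]{V2} C.~Voisin, {\it Schiffer variations and the generic
Torelli theorem for hypersurfaces}. Compositio Math.\ 158 (2022), 89--122.

\bibitem[Wa]{Wa} L.~Washington, {\it Introduction to cyclotomic fields}.
Second edition, Graduate Texts in Math.\ 83, Springer, 1997.

\end{thebibliography}
\end{document}
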